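# A short proof that normalized Steklov eigenvalues of surfaces can grow linearly with the genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colbois and Girouard constructed surfaces of genus $N+1$ and perimeter $N$ whose first nonzero Steklov eigenvalue is bounded away from zero. We prove their theorem by a four-line computation. It shows that a surface glued from copies of a piece $P$, along a graph with spectral gap $\lambda$, satisfies $\sigma_1\ge\frac{\lambda}{\lambda+2}\,\sigma_1(P)$. The only analytic input is the variational definition of $\sigma_1$. We also include a short proof that the required graphs exist.

## 1. Introduction

Let $M$ be a compact connected Riemannian surface with nonempty boundary. The Steklov problem

$$\Delta f=0\ \text{ in } M,\qquad \partial_\nu f=\sigma f\ \text{ on }\partial M$$

has eigenvalues $0=\sigma_0<\sigma_1(M)\le\sigma_2(M)\le\cdots$. Write $L$ for length. Girouard and Polterovich [GP] asked whether $\sigma_1(M)L(\partial M)$ can be arbitrarily large. The answer is yes.

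**Theorem 1** (Colbois–Girouard [CG]). *There is a constant $C>0$ such that, for every $N\ge1$, there is a smooth compact connected orientable surface $\Omega_N$ of genus $N+1$ with $L(\partial\Omega_N)=N$ and $\sigma_1(\Omega_N)\ge C$. In particular,*

$$\sigma_1(\Omega_N)\,L(\partial\Omega_N)\ge CN.$$

The linear rate is optimal, by Kokarev's bound $\sigma_1L\le 8\pi(\text{genus}+1)$ [Ko].

### Previous proofs

The simplest earlier proof that I know is the original one [CG]. It glues copies of a fixed piece along an expander graph and then proceeds in four steps.

1. An eigenfunction is split, on a collar of each boundary circle, into its averages over slices and a remainder.
2. The remainder is bounded using a mixed Steklov–Neumann (sloshing) eigenvalue.
3. Neighbouring averages are compared using the Neumann eigenvalue and the trace operators of the union of two adjacent pieces.
4. These overlapping estimates are summed and combined with the spectral gap of the graph.

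Colbois, Girouard and Raveendran [CGR] gave a second proof through a general theory of coarse discretizations. They also showed that the boundary can be taken connected.

Girouard and Lagacé [GL] used homogenisation to approximate Laplace eigenvalues of closed surfaces by Steklov eigenvalues. Combined with the hyperbolic surfaces of Hide and Magee [HM], this gives $\sigma_1L\ge(\pi-o(1))g$ along a sequence of genera $g$. That constant is far better than the one obtained here, but it rests on two deep theorems.

There are also general lower bounds for $\sigma_1$ in terms of isoperimetric constants [J] or Neumann eigenvalues [CCH]. To deduce Theorem 1 from them, one must still bound those quantities uniformly in $N$.

### What is new

We keep the gluing construction of [CG], whose idea goes back to Buser [B]. We replace all of the analysis by a direct proof of the inequality

$$\sigma_1(\Omega_\Gamma)\ \ge\ \frac{\lambda_1(\Gamma)}{\lambda_1(\Gamma)+2}\;\sigma_1(P),$$

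where $\Omega_\Gamma$ is glued from copies of $P$ along the graph $\Gamma$. To my knowledge this inequality is new.

Patching local inequalities along a graph is a classical idea (see [Ka]). The simplification comes from choosing as local inequality the Steklov inequality of the piece itself, **with the gluing circles counted as boundary**. This single inequality controls a function both on the true boundary and on the seams between pieces. No decomposition on collars, auxiliary eigenvalue problem or overlapping cover is needed.

Section 2 is the entire proof of Theorem 1, given the existence of expanders, which [CG] quotes. Section 3 proves that existence from scratch.

Section 4 is not needed for Theorem 1. It shows that the same computation gives the two-sided comparison theorem of [CG], extended to all eigenvalues of the graph, and the connected-boundary theorem of [CGR].

## 2. The proof

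### The two spectral gaps

By its variational definition, the positive number $\sigma_1(M)$ is the largest constant such that

$$\int_M|\nabla f|^2\ \ge\ \sigma_1(M)\,\min_{c\in\mathbb R}\int_{\partial M}(f-c)^2\qquad\text{for all } f\in C^\infty(M). \tag{1}$$

The minimum is attained when $c$ is the mean of $f$ over $\partial M$.

Graphs are finite and may have loops and multiple edges. A loop contributes $2$ to the degree. The symbol $\sum_{vw}$ denotes a sum over the edges, each taken once. We say that a graph $\Gamma$ with vertex set $V$ *has gap* $\lambda>0$ if

$$q(x):=\sum_{vw}(x_v-x_w)^2\ \ge\ \lambda\,\min_{c\in\mathbb R}\sum_{v}(x_v-c)^2\qquad\text{for all }x\in\mathbb R^V. \tag{2}$$

Again the minimum is attained at the mean. A graph with a gap is connected. If $|V|\ge2$, the largest admissible $\lambda$ is the first nonzero eigenvalue $\lambda_1(\Gamma)$ of the graph Laplacian.

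### The surface

Fix a compact connected oriented Riemannian surface $P$ with $k+1$ boundary circles $\Sigma,B_1,\dots,B_k$, each of length $1$. Take the metric to be a product near the boundary. This assumption serves only to make the glued metric smooth.

Given a $k$-regular graph $\Gamma$, take a copy $P_v$ of $P$ for each vertex $v$, and assign its circles $B_1,\dots,B_k$ to the $k$ edge-ends at $v$. For each edge $vw$, glue the two corresponding circles by an orientation-reversing isometry. Call the resulting circle the *seam* $B_{vw}$. We obtain an oriented surface $\Omega_\Gamma$ whose boundary consists of the copies $\Sigma_v$ of $\Sigma$.

**Proposition 2.** *If $\Gamma$ has gap $\lambda$, then $\displaystyle\sigma_1(\Omega_\Gamma)\ge\frac{\lambda}{\lambda+2}\,\sigma_1(P)$.*

*Proof.* We use the inequality

$$a^2+tb^2\ \ge\ \frac{t}{1+t}\,(a+b)^2\qquad(t>0), \tag{3}$$

which is a rearrangement of $(a-tb)^2\ge0$.

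Let $f\in C^\infty(\Omega_\Gamma)$. Let $x_v$ be the mean of $f$ over the whole of $\partial P_v$, and let $c$ be the mean of the numbers $x_v$. All circles have length $1$, so

$$
\begin{aligned}
\frac1{\sigma_1(P)}\int_{\Omega_\Gamma}|\nabla f|^2
&\ \ge\ \sum_v\int_{\Sigma_v}(f-x_v)^2+\sum_{vw}\int_{B_{vw}}\Big[(x_v-f)^2+(f-x_w)^2\Big]\\
&\ \ge\ \sum_v\int_{\Sigma_v}(f-x_v)^2+\frac12\sum_{vw}(x_v-x_w)^2\\
&\ \ge\ \sum_v\int_{\Sigma_v}\Big[(f-x_v)^2+\frac\lambda2\,(x_v-c)^2\Big]\\
&\ \ge\ \frac{\lambda}{\lambda+2}\int_{\partial\Omega_\Gamma}(f-c)^2 .
\end{aligned}
\tag{4}
$$

The first line is (1) on each piece $P_v$, summed over $v$. The second is (3) with $t=1$. The third is (2). The fourth is (3) with $t=\lambda/2$. Since $\sigma_1(\Omega_\Gamma)$ is the largest constant in (1) for $M=\Omega_\Gamma$, the claim follows. ∎

*Proof of Theorem 1.* Let $P$ be a sphere with five holes, so that $k=4$ and $\chi(P)=-3$. Let $\Gamma_N$ be a $4$-regular graph on $N$ vertices with a gap $\lambda$ independent of $N$ (Lemma 3 below). Put $\Omega_N=\Omega_{\Gamma_N}$.

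This surface is connected and has $N$ boundary circles of length $1$. The Euler characteristic is additive under gluing along circles, so the genus $g$ satisfies $2-2g-N=-3N$. Hence $g=N+1$. Proposition 2 gives

$$\sigma_1(\Omega_N)\ge C:=\frac{\lambda}{\lambda+2}\,\sigma_1(P)>0. \qquad ∎$$

## 3. The graphs

The existence of expanders is classical, and we include a proof only to make the paper self-contained. The graph is a union of two cycles in random relative position, a standard model (see [F]). Step 1 is a union bound in the tradition of Pinsker [P]. Step 2 is the usual proof of the discrete Cheeger inequality [D, AM].

**Lemma 3.** *For every $N\ge1$ there is a $4$-regular graph on $N$ vertices with gap $1/3200$.*

Thus Theorem 1 holds with $C=\sigma_1(P)/6401$.

*Proof.* **Step 1: a graph in which every set $S$ of at most $N/2$ vertices has at least $|S|/20$ outgoing edges.**

A set $S\subset\mathbb Z/N$ of size $s$, with $1\le s\le N/2$, splits into maximal runs of consecutive elements. Call $S$ *clumped* if it has at most $m=s/40$ runs. This forces $s\ge40$.

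The set $S$ is determined by the set of first points and the set of last points of its runs. Moreover,

$$\sum_{j\le m}\binom Nj\le\Big(\frac Nm\Big)^m\Big(1+\frac mN\Big)^N\le\Big(\frac{eN}m\Big)^m .$$

So the number $A_s$ of clumped sets of size $s$ is at most $(40eN/s)^{s/20}$.

A uniformly random permutation of $\mathbb Z/N$ sends a given set of size $s$ to a uniformly random set of size $s$. We have $\binom Ns\ge(N/s)^s$ and $40e/2^9<1/4$. Therefore the probability that some clumped set is sent to a clumped set is at most

$$\sum_{40\le s\le N/2}\frac{A_s^2}{\binom Ns}\ \le\sum_{40\le s\le N/2}\Big(40e\,(s/N)^9\Big)^{s/10}\ \le\ \sum_{s\ge40}2^{-s/5}\ \le\ \frac5{128}\ <\ 1 .$$

Fix a permutation $\pi$ that sends no clumped set to a clumped set. Let $\Gamma_N$ be the $4$-regular graph on $\mathbb Z/N$ with the $2N$ edges

$$\{i,\,i+1\}\quad\text{and}\quad\{\pi^{-1}(i),\,\pi^{-1}(i+1)\},\qquad i\in\mathbb Z/N .$$

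Let $1\le|S|\le N/2$. Each run of $S$ gives two outgoing edges of the first kind. Each run of $\pi(S)$ gives two outgoing edges of the second kind. One of $S$ and $\pi(S)$ has more than $|S|/40$ runs, so more than $|S|/20$ edges leave $S$.

**Step 2: the gap.**

Both sides of (2) are unchanged when a constant is added to $x$. After subtracting a median, we may assume that at most $N/2$ of the $x_v$ are positive and at most $N/2$ are negative.

Put $y_v=x_v|x_v|$. Let $S_t=\{v:y_v>t\}$ for $t>0$ and $S_t=\{v:y_v<t\}$ for $t<0$. Then $|S_t|\le N/2$ and $\int_{\mathbb R}|S_t|\,dt=\sum_v x_v^2$. For almost every $t$, an edge $vw$ leaves $S_t$ exactly when $t$ lies between $y_v$ and $y_w$. Applying Step 1 to $S_t$ and integrating in $t$ gives

$$\frac1{20}\sum_vx_v^2\ \le\ \sum_{vw}|y_v-y_w|\ \le\ \sum_{vw}|x_v-x_w|\,\big(|x_v|+|x_w|\big)\ \le\ q(x)^{1/2}\Big(8\sum_vx_v^2\Big)^{1/2}.$$

The last step uses Cauchy–Schwarz and $4$-regularity. Hence $q(x)\ge\frac1{3200}\sum_vx_v^2$, which implies (2). ∎

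## 4. Two by-products

### Comparison of all eigenvalues

The comparison theorem of [CG] states that $\sigma_1(\Omega_\Gamma)/\lambda_1(\Gamma)$ lies between two positive constants depending only on $P$. We obtain this for every index $j$, with constants independent of $j$. (The comparison in [CGR, Theorem 3] covers a much larger class of manifolds, but in general its lower bound loses a factor of order $j$.)

**Proposition 4.** *There is a constant $\beta$, depending only on $P$, with the following property. Let $\Gamma$ be a connected $k$-regular graph on $N$ vertices, and let $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$ be the eigenvalues of $q$. Then, for $1\le j\le N-1$,*

$$\frac{\sigma_1(P)}{2k+2}\,\lambda_j\ \le\ \frac{\lambda_j}{\lambda_j+2}\,\sigma_1(P)\ \le\ \sigma_j(\Omega_\Gamma)\ \le\ \beta\,\lambda_j .$$

*Proof.* The first inequality holds because $q(x)\le2k\sum_v x_v^2$, so that $\lambda_j\le2k$.

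For the second, note that the vector $x$ in (4) depends linearly on $f$. The Steklov eigenfunctions of indices $0,\dots,j$ span a space of dimension $j+1$. This space therefore contains some $f\ne0$ for which $x$ is orthogonal to the eigenvectors of $q$ of indices $0,\dots,j-1$. Then $q(x)\ge\lambda_j\sum_vx_v^2$, so (4) holds with $\lambda=\lambda_j$ and $c=0$. On the other hand,

$$\int_{\Omega_\Gamma}|\nabla f|^2\le\sigma_j(\Omega_\Gamma)\int_{\partial\Omega_\Gamma}f^2\qquad\text{and}\qquad\int_{\partial\Omega_\Gamma}f^2>0 .$$

The second inequality follows.

For the third, fix smooth functions $\varphi_1,\dots,\varphi_k$ on $P$ with disjoint supports that avoid $\Sigma$, such that $\varphi_i=\frac12$ near $B_i$. Let $v_i$ be the vertex at the other end of the edge assigned to the circle $B_i$ of $P_v$. For $x\in\mathbb R^V$ define

$$F_x=x_v+\sum_{i=1}^k(x_{v_i}-x_v)\,\varphi_i\qquad\text{on }P_v .$$

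Near the seam $B_{vw}$ this function equals $(x_v+x_w)/2$ on both sides, so it is smooth. It depends linearly on $x$, and

$$\int_{\partial\Omega_\Gamma}F_x^2=\sum_vx_v^2,\qquad\int_{\Omega_\Gamma}|\nabla F_x|^2\le\beta\,q(x),\qquad\text{where }\ \beta=2\max_i\int_P|\nabla\varphi_i|^2 .$$

Let $x$ range over the span of the eigenvectors of indices $0,\dots,j$. The min–max principle gives $\sigma_j(\Omega_\Gamma)\le\beta\lambda_j$. ∎

### Connected boundary

Colbois and Girouard asked whether the number of boundary components must tend to infinity. The negative answer, due to [CGR], also follows from (4).

**Proposition 5.** *In Theorem 1, the boundary of $\Omega_N$ can be taken connected.*

*Proof.* Let $Q$ be the unit square with two disjoint discs removed from its interior. Give it a metric that is Euclidean near the four sides and a product near the two circles, with each circle of length $1$. As for any connected Lipschitz domain, (1) holds on $Q$ with a constant $\sigma_1(Q)>0$.

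Glue $N$ copies of $Q$ along the graph of Lemma 3, compatibly with orientations. For each $i\in\mathbb Z/N$:

- join the right side of $Q_i$ to the left side of $Q_{i+1}$;
- join the second circle of $Q_{\pi^{-1}(i)}$ to the first circle of $Q_{\pi^{-1}(i+1)}$.

The result is the cylinder $(\mathbb R/N\mathbb Z)\times[0,1]$ with $N$ handles. Close its top circle smoothly with a one-holed torus. The new surface has genus $N+1$. Its boundary is a single circle of length $N$, formed by the bottom sides $\Sigma_v$ of the squares.

Each edge of the graph again corresponds to a seam of length $1$. So (4) holds with $Q$ in place of $P$: in the first line we simply discard the energy of $f$ on the torus and the nonnegative integrals over the top sides. Hence $\sigma_1\ge\sigma_1(Q)/6401$. ∎
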